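\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\bf\Large Stable Starobinsky Avatars of No-Scale Supergravity\\[2mm]
without K\"ahler Corrections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}

\noindent
No-scale realizations of Starobinsky inflation are usually stabilized by adding quartic terms to the K\"ahler potential or by constraining a superfield. We determine when the superpotential alone is enough. For any analytic K\"ahler potential and any number of fields, we show that if the sectional curvature lies below the critical value $2/3$ in some direction along a geodesic segment, then any analytic inflaton potential can be realized exactly on that segment with all other scalars arbitrarily heavy. This is a converse, along a whole trajectory, of the known sgoldstino bound. In particular, a product of no-scale cosets supports stable Starobinsky inflation if and only if the coefficients of its logarithms sum to more than 3. For the tree-level K\"ahler potential of a modulus, a matter field and the dilaton, we give a rational superpotential that yields exactly the Starobinsky potential and a supersymmetric Minkowski vacuum. The five other scalars, including the dilaton, are heavier than the Hubble scale at all positive values of the inflaton field.


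\section{Introduction}

Measurements of the cosmic microwave background (CMB) favour inflation on a plateau~\cite{Planck}. The benchmark is the $R+R^2$ model of Starobinsky~\cite{Staro}, which predicts $n_s\simeq1-2/N_*$ and $r\simeq12/N_*^2$ for $N_*$ e-folds, although recent data~\cite{ACT} have also stimulated interest in small deformations of it.

This model is closely related to no-scale supergravity~\cite{noscale,Cecotti,ENO6}. Ellis, Nanopoulos and Olive~\cite{Avatars} found several superpotentials, or `avatars', that reproduce the Starobinsky potential for the SU(2,1)/SU(2)$\times$U(1) K\"ahler potential
\begin{equation}
K=-3\ln\left(T+\bar T-\frac{|\phi|^2}{3}\right),
\label{K21}
\end{equation}
and these were later classified within a cubic ansatz~\cite{ENOV}. The potential is obtained with three of the four real scalars held fixed. They are stabilized by inserting terms such as $|\phi|^4/\Lambda^2$ or $(T+\bar T-1)^4/\Lambda^2$ in the logarithm~\cite{KL,Avatars}, which spoils the coset geometry that motivated the construction.

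The familiar alternatives also change the geometry. Arbitrary potentials can be stabilized if one may choose the K\"ahler curvature~\cite{KLR}, add a stabilizer with a flat or compact field space~\cite{EGNO,Pallis}, or use a nilpotent superfield~\cite{ADFS,Streamlined}. With a single superfield and $K=-3\alpha\ln(T+\bar T)$, the plateau is stable only for $\alpha>1$~\cite{RS,FR}. A proposal that keeps the tree-level geometry of string compactifications~\cite{Witten} was made in~\cite{ANO,AMN}: adding the dilaton term $-\ln(S+\bar S)$ to (\ref{K21}) makes the sgoldstino non-tachyonic. However, this holds at fixed $S$, and the stabilization of $S$ is left there to a separate mechanism.

The obstruction was identified by Covi et al.~\cite{Covi}, following work on vacua in~\cite{GRS}; see also~\cite{BRZ}. Slow roll requires the sectional curvature in the goldstino direction to be less than $2/3$. It was also argued in~\cite{Covi} that the derivatives of the superpotential can then be tuned to give an acceptable mass matrix {\it at a point}. This does not provide an inflationary trajectory, because the derivatives at different points are tied together by differential equations. For example, the supersymmetric mass of the inflaton multiplet is a free parameter at a point, but along a trajectory it is fixed by the $F$-terms.

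In this paper we solve the problem along the whole trajectory. After setting up the framework in Section~2, we describe in Section~3 all the superpotentials that realize a given potential on a geodesic. In Section~4 we prove that the curvature condition is sufficient for stabilization, for any number of fields, and apply the resulting criterion to no-scale models. Section~5 presents two explicit models with the unmodified K\"ahler potential of~\cite{Witten}, in which the Starobinsky potential is exact and the dilaton is stabilized together with the other fields. Section~6 contains our conclusions.

\section{Inflationary Trajectories in Supergravity}

We set $M_P=1$ and consider $N$ chiral fields $\phi^i$ with a real-analytic K\"ahler potential and no $D$-terms. Let $\Gamma$ be a geodesic segment without self-intersections, parametrized by the canonically-normalized field $x$, and let $V(x)\ge0$ be a prescribed analytic function. The main example is the line $\phi=0$, $2T=t>0$ in (\ref{K21}), with
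\begin{equation}
V=\frac34M^2\left(1-\frac1t\right)^2,\qquad t=e^{\sqrt{2/3}\,x}.
\label{Staro}
\end{equation}

We call a superpotential $W$, holomorphic near $\Gamma$, an {\it exact avatar} of $V(x)$ if the scalar potential equals $V(x)$ on $\Gamma$ and exerts no force normal to $\Gamma$. Every solution of the single-field model then solves the full field equations, with no field fixed by hand. We write $H^2\equiv V/3$ and $\epsilon\equiv V'^2/2V^2$, and denote by $m_\perp^2$ the smallest eigenvalue of the covariant Hessian of the potential in the $2N-1$ normal directions.\footnote{The equations for the normal fluctuations also contain the field-space curvature multiplied by the inflaton kinetic energy. This term is of order $\epsilon H^2$ and is the same for all avatars.}

We use a unitary frame $e_i$ that is parallel along $\Gamma$, with $d\phi/dx=e_1/\sqrt2$. Indices $a,b,c$ run from $2$ to $N$, and a dot denotes $\sqrt2\,d/dx$. In this frame we define the symmetric tensors
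\begin{equation}
(w,\;F_i,\;Z_{ij},\;U_{ijk})=e^{K/2}\,(W,\;D_iW,\;D_iD_jW,\;D_iD_jD_kW),
\end{equation}
with their common phase chosen so that the K\"ahler connection vanishes along $\Gamma$. The gravitino mass is $|w|$. The identities $D_{\bar\jmath}w=0$ and $D_{\bar\jmath}F_i=\delta_{ij}w$ give
\begin{equation}
F_1=\dot w,\qquad Z_{i1}=\dot F_i-\delta_{i1}w .
\label{transport}
\end{equation}
Similarly, $U_{ab1}$ equals $\dot Z_{ab}$ plus a term proportional to $R_{a\bar1b\bar k}F_k$. The potential and its derivatives have the standard forms~\cite{DD}
\begin{align}
V&=|F|^2-3|w|^2,\qquad \nabla_iV=Z_{ij}\bar F_j-2\bar wF_i, \label{VdV}\\
A_{i\bar\jmath}\equiv\nabla_i\nabla_{\bar\jmath}V&=Z_{ik}\bar Z_{jk}-R_{i\bar\jmath k\bar l}\bar F_kF_l-F_i\bar F_j+(V+|w|^2)\delta_{ij},\label{A}\\
B_{ij}\equiv\nabla_i\nabla_jV&=U_{ijk}\bar F_k-\bar wZ_{ij}.\label{B}
\end{align}
For a unit vector $v$ we write $R(v)=R_{i\bar\jmath k\bar l}v^i\bar v^jv^k\bar v^l$ for the holomorphic sectional curvature, with the sign convention that $R=2/n$ for $K=-n\ln(T+\bar T)$. The mass squared in the real direction $v$ is
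\begin{equation}
Q(v)=A(v)+\re(B_{ij}v^iv^j),\qquad A(v)\equiv A_{i\bar\jmath}v^i\bar v^j .
\label{Q}
\end{equation}
For an exact avatar the gradient of the potential is $V'$ times the unit tangent, which is parallel along $\Gamma$. The tangent is therefore an eigenvector of $Q$ with eigenvalue $V''$, i.e.,
\begin{equation}
B_{i1}=V''\delta_{i1}-A_{i\bar1}.
\label{B1}
\end{equation}

\section{Obtaining All the Exact Avatars of a Given Potential}

We first note that {\it $w,F_a,Z_{ab}$ and $U_{abc}$ may be prescribed as arbitrary analytic functions of $x$.} Indeed, $\Gamma$ and its frame are analytic, so they extend to complex values $z$ of $x$, and $(z,\xi^a)\mapsto\phi(z)+\xi^ae_a(z)$ defines holomorphic coordinates near $\Gamma$. We expand
\begin{equation}
W=W^{(0)}(z)+W^{(1)}_a(z)\xi^a+W^{(2)}_{ab}(z)\xi^a\xi^b+W^{(3)}_{abc}(z)\xi^a\xi^b\xi^c+\dots
\end{equation}
Each of $w,F_a,Z_{ab},U_{abc}$ is a nowhere-vanishing analytic multiple of the corresponding coefficient, plus terms determined by the lower coefficients. One can therefore solve for the coefficients in turn. The components with an index 1 then follow from (\ref{transport}) and its analogue for $U_{ab1}$.

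An exact avatar must have the prescribed value of $V$ and satisfy
\begin{equation}
Z_{ij}\bar F_j=2\bar wF_i+J\delta_{i1},\qquad J\equiv V'/\sqrt2 .
\label{grad}
\end{equation}
By (\ref{transport}), the $i=1$ component reads $\bar F\cdot\dot F=w\bar F_1+2\bar wF_1+J$, whose real part is the derivative of $|F|^2=V+3|w|^2$. Hence {\it $W$ is an exact avatar if and only if}
\begin{equation}
|F|^2=V+3|w|^2,\qquad \im(\bar F\cdot\dot F)=\im(\bar wF_1),\qquad
Z_{ab}\bar F_b=2\bar wF_a-\bar F_1\dot F_a .
\label{class}
\end{equation}
Where $F\neq0$ we write $F_i=\rho e^{i\theta}f_i$, with $\rho=\sqrt{V+3|w|^2}$ and $f(x)$ an arbitrary analytic unit vector. The first two conditions, together with $F_1=\dot w$, become
\begin{equation}
\dot w=\rho e^{i\theta}f_1,\qquad
\dot\theta=\frac{\im(\bar we^{i\theta}f_1)}{\rho}-\im(\bar f\cdot\dot f).
\label{flow}
\end{equation}
The third condition is linear in $Z_{ab}$, and has analytic solutions if the transverse vector $(F_a)$ never vanishes. This is because contraction with a non-zero vector maps symmetric tensors of rank $p$ {\it onto} those of rank $p-1$, and a surjective matrix $L(x)$ has the analytic right inverse $L^\dagger(LL^\dagger)^{-1}$. The cubic couplings $U_{abc}$ remain free. For $N=1$ and real $w$, (\ref{flow}) is the flow equation of~\cite{FR}.

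As an illustration, we take (\ref{K21}) and $W=W_0(t)+W_1(t)\phi+W_2(t)\phi^2+\dots$ with real coefficients, where from now on $t\equiv2T$. The conditions (\ref{class}) become
\begin{equation}
W_1^2=t^2V+\frac43W_{0,t}\,(3W_0-tW_{0,t}),\qquad
W_1W_2=W_0W_{1,t}+\frac23W_{0,t}\,(W_1-tW_{1,t}).
\end{equation}
The avatars thus depend on a free function $W_0$. Setting $W_0=0$ gives the model of~\cite{Cecotti}. The reversed Wess-Zumino example of~\cite{Avatars}, $W=\frac{M}{16}(t-1)^2(t+5+2\sqrt3\phi)$, satisfies the first equation, and satisfies the second once the term $-M\phi^2$ is added.

\section{Stabilizing the Trajectory with the Superpotential Alone}

\subsubsection*{I. The Obstruction}

We begin by putting the bound of~\cite{Covi} in the form that we need. Let $g=\bar F/|F|$ be the goldstino direction. Inserting (\ref{grad}) in (\ref{A}) gives
\begin{equation}
A(g)=-\frac23V+\left(\frac23-R(g)\right)|F|^2+\frac{4J\,\re(\bar wF_1)+J^2}{|F|^2}.
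\label{sumrule}
\end{equation}
Since $|F|^2\geq3|w|^2$ and $|F|^2\ge V$, the last term is at most $V(4\sqrt{\epsilon/3}+\epsilon)$. For the potential (\ref{Staro}) one has $\epsilon=4/[3(t-1)^2]$ and $V''=-4H^2(t-2)/(t-1)^2$. If $R(g)\ge2/3$, it follows that
\begin{equation}
A(g)\le H^2\left[-2+\frac8{t-1}+\frac4{(t-1)^2}\right],
\end{equation}
so that $A(g)<-H^2<V''$ for $t\ge10$. On the other hand, $A(g)=\frac12[Q(g)+Q(ig)]\ge\min(V'',m_\perp^2)$. Thus, {\it if $R\ge2/3$ in all directions, every exact Starobinsky avatar has $m_\perp^2<-H^2$ for $t\ge10$}, which covers all but the last half-dozen or so e-folds. This applies to all the avatars of (\ref{K21}), for which $R=2/3$.

\subsubsection*{II. The Converse}

Our main general result is that there is no other obstruction.

\medskip
\noindent{\it Suppose that a compact segment $\Gamma$ carries a continuous field of unit vectors with $R<2/3$. Then, for every analytic $V(x)\ge0$ and every mass $m_0$, there is an exact avatar of $V(x)$ with $m_\perp^2>m_0^2$ everywhere on $\Gamma$.}
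\medskip

The difficulty is that $Z_{i1}$ is fixed by (\ref{transport}), so that the inflaton multiplet cannot simply be given a large mass term. We make $Z_{11}$ large by letting the goldstino direction precess rapidly on a narrow cone, which barely changes $R(g)$. This use of a small, fast spiral is borrowed from Nash's construction of isometric embeddings~\cite{Nash}. We first take $N\ge2$. The construction has two large parameters, $k$ and $w_0$, and $c,C$ denote positive constants independent of both. All estimates are uniform on $\Gamma$.

\medskip\noindent{\it 1) The goldstino direction.}
By polynomial approximation, there is an analytic unit vector $f^0(x)$ with $R(\bar f^0)<2/3$. We may assume that its transverse part $(f^0_a)$ never vanishes: an analytic curve has measure zero in $\mathbb C^{N-1}$, so this can be arranged by an arbitrarily small constant shift, followed by normalization. Then $\sigma\equiv(1-|f^0_1|^2)^{1/2}>0$, and $n_i=(\delta_{i1}-\bar f_1^0f_i^0)/\sigma$ is a unit vector orthogonal to $f^0$, with $n_1=\sigma$. We set
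\begin{equation}
f=\frac{f^0+\eta\,e^{ikx}n}{\sqrt{1+\eta^2}} .
\end{equation}
The constant $\eta$, with $0<\eta<\frac12\min\sigma$, is fixed small enough that $2-3R(\bar f)\ge3\kappa$ for some $\kappa>0$ and all $k$. The transverse part of $f$ never vanishes, because $\eta<\sigma$. Differentiating, we find
\begin{equation}
\dot f_1-(\bar f\cdot\dot f)f_1=\frac{\sqrt2\,ik\eta\,(\sigma e^{ikx}-\eta f_1^0)}{(1+\eta^2)^{3/2}}+{\cal O}(1),
\label{spiral}
\end{equation}
whose modulus is at least $ck-C$.

\medskip\noindent{\it 2) The gravitino mass.}
We solve (\ref{flow}) with $w=w_0$ and $\theta=0$ at one end of $\Gamma$. As long as $|w|^2\ge\max V$ we have $|\dot w|\le2|w|$. For large $w_0$ the solution therefore exists and is analytic on all of $\Gamma$, with $cw_0\le|w|\le Cw_0$. Choosing any analytic solution $Z_{ab}$ of (\ref{class}) gives an exact avatar. Since $\dot\rho={\cal O}(w_0)$ and $i\dot\theta=-\bar f\cdot\dot f+{\cal O}(1)$, equations (\ref{transport}) and (\ref{spiral}) imply
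\begin{equation}
|Z_{11}|\ge(ck-C)|w| .
\label{Z11}
\end{equation}

\medskip\noindent{\it 3) The plane of the inflaton and the goldstino.}
Let $\Pi$ be the complex plane spanned by $e_1$ and $g$, with orthonormal basis $(g,e)$, and write $Z(u,v)=Z_{ij}u^iv^j$. From (\ref{grad}),
\begin{equation}
Z(g,g)=2\bar w+{\cal O}(w_0^{-1}),\qquad Z(g,e)={\cal O}(w_0^{-1}).
\end{equation}
Expanding $e_1$ in this basis and using (\ref{Z11}), we obtain $|Z(e,e)|\ge(ck-C)|w|$. Now (\ref{A}) has the form $A(v)=|Zv|^2+G(v)$, where the Hermitian form $G$ has norm at most $C|w|^2$, and $G(g)=-[2+3R(g)]|w|^2+{\cal O}(1)$. For every vector $v$,
\begin{equation}
A(v)\ge A_\Pi(v)\equiv|Z(g,v)|^2+|Z(e,v)|^2+G(v).
\end{equation}
For a unit vector $v=\alpha g+\beta e$ in $\Pi$ and large $k$, the estimates above give
\begin{equation}
\frac{A_\Pi(v)}{|w|^2}\ge3\kappa|\alpha|^2+\left[\frac12(ck-C)^2-C\right]|\beta|^2-C|\alpha||\beta|-\frac{C}{w_0^2}.
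\end{equation}
We fix $k$ so large that the right-hand side is at least $2\kappa$ for all sufficiently large $w_0$.

\medskip\noindent{\it 4) The remaining multiplets.}
If $N>2$, let $u_s(x)$ be an analytic orthonormal basis of $\Pi^\perp$, and add $\mu\sum_s\bar u_s^i\bar u_s^j$ to $Z_{ij}$. The new term annihilates $e_1$ and $g$, so it preserves (\ref{transport}), (\ref{class}) and $A_\Pi$. We claim that for large $\mu$
\begin{equation}
A(v)\ge\kappa|w|^2|v|^2\qquad\mbox{for all $v$, everywhere on $\Gamma$}.
\label{Apos}
\end{equation}
Otherwise there would be a sequence $\mu\to\infty$, with points $x_\mu$ and unit vectors $v_\mu$ violating (\ref{Apos}), which we may take to converge. As $|Zv_\mu|$ stays bounded, the limit vector $v$ lies in $\Pi$. Since $A\ge A_\Pi$, it satisfies $A_\Pi(v)\le\kappa|w|^2$, contradicting step 3. For $N=2$, (\ref{Apos}) follows directly from step 3.

\medskip\noindent{\it 5) The cubic couplings.}
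These enter only $B_{ab}$, through the term $U_{abc}\bar F_c$ in (\ref{B}). Since $(F_a)\ne0$, they can be used to give $B_{ab}$ any analytic value. We choose $B_{ab}=-A_{a\bar1}A_{b\bar1}/A_{1\bar1}$. With (\ref{B1}) and $\ell\equiv v^iA_{i\bar1}$, the mass (\ref{Q}) in a unit direction becomes
\begin{equation}
Q(v)=A(v)-\frac{\re(\ell^2)}{A_{1\bar1}}+V''\,\re[(v^1)^2]\;\ge\;A(v)-\frac{(\re\ell)^2}{A_{1\bar1}}-|V''| .
\end{equation}
The first two terms on the right equal the minimum of $A(v+\lambda e_1)$ over real $\lambda$. A normal direction has $\re v^1=0$, and hence $|v+\lambda e_1|\ge1$. Therefore (\ref{Apos}) gives
\begin{equation}
m_\perp^2\ge\kappa|w|^2-|V''|,
\end{equation}
which exceeds $m_0^2$ for large $w_0$.

For $N=1$ we take $f=1$ in step 2. Then (\ref{B1}) and (\ref{sumrule}) give $m_\perp^2=2A(g)-V''=2(2-3R)|w|^2+{\cal O}(1)$, as in~\cite{FR}. This completes the proof.

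\subsubsection*{III. Applications to No-Scale Models}

On a symmetric space the curvature is parallel, so a direction that minimizes $R$ at one point can be transported along $\Gamma$, and the two results above leave no gap. We consider in particular
\begin{equation}
K=-\sum_pn_p\ln\Big(T_p+\bar T_p-\frac13\sum_s|\phi_{ps}|^2\Big),\qquad n_p>0 .
\label{product}
\end{equation}
If $v_p$ is the component of the unit vector $v$ along the $p$-th factor, then $R(v)=\sum_p2|v_p|^4/n_p$. By the Cauchy-Schwarz inequality its minimum is $2/\sum_pn_p$~\cite{GRS}. We conclude that {\it on any geodesic of (\ref{product}), and for any range $0\le x\le x_{\max}$ with $x_{\max}\ge3$, a stable exact Starobinsky avatar exists if and only if}
\begin{equation}
\sum_pn_p>3 .
\end{equation}
The multi-modulus geometries with $\sum_pn_p=3$ suggested in~\cite{Avatars} therefore admit no such avatar. However, one further logarithm with any positive coefficient is enough to stabilize the Starobinsky potential, or any analytic deformation of it.

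The criterion can also be met with an exactly no-scale K\"ahler potential. For a heterotic Calabi-Yau compactification, $K=-\ln{\cal V}$, where ${\cal V}$ is a cubic form in the $T^i+\bar T^i$. A real ray $T^i=t\,T_0^i$ is an orbit of the dilatation isometry. The squared norm of this Killing vector is $\frac34+K_{i\bar\jmath}\,\im T^i\,\im T^j$, which is stationary on the ray. The ray is thus a geodesic, with $x=\sqrt{3/2}\ln t$. For two moduli and a cubic form of negative discriminant, it is shown in Section~4 of~\cite{Covi} that there is a direction with $R<2/3$, and the dilatations carry this direction along the ray. Each of these geometries therefore admits stable, exact Starobinsky inflation with the volume as the inflaton.

\section{Starobinsky Inflation with a Stabilized Dilaton}

The construction of Section~4 is local to a finite segment, and leaves supersymmetry broken in the vacuum. We now remove both restrictions for the tree-level K\"ahler potential of~\cite{Witten}, which we write as
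\begin{equation}
K=-3\ln\left(T+\bar T-\frac{|\phi|^2}{3}\right)-\ln(1-|X|^2),\qquad X=\frac{1-2S}{1+2S}.
\label{KW}
\end{equation}
The usual form, with $-\ln(S+\bar S)$, is recovered by multiplying $W$ by $S+\frac12$.

Here $R\ge1/2$. If $W$ vanishes on the trajectory, (\ref{sumrule}) gives $A(g)\le V(\epsilon-\frac12)$, which is negative on the plateau. The positive sgoldstino mass squared found in~\cite{ANO,AMN} is possible because there the dilaton feels a force. If that force is cancelled by a superpotential that still vanishes on the trajectory, a tachyon reappears. We must therefore have $w\ne0$ during inflation.

We take $\Gamma$ to be the line $\phi=X=0$ with $t=2T$ real, and label the directions $T,\phi,X$ by $1,2,3$. A dot now means $(2/\sqrt3)\,t\,d/dt$. Since $K$ depends on $\phi$ and $X$ only through their absolute values, a transverse component of $w,F,Z$ or $U$ with $p$ indices equal to 2 is $t^{(p-3)/2}$ times the corresponding ordinary derivative of $W$. Moreover, $U_{ab1}=\dot Z_{ab}$. For real $F$, the matrix $R_{i\bar\jmath k\bar l}F_kF_l$ is block-diagonal, with entries $\frac13[(F_1^2+F_2^2)\delta_{ij}+F_iF_j]$ for $i,j\le2$, and $2F_3^2$ for $i=j=3$. When $W$ has real coefficients, the real and imaginary parts of the fields do not mix, and their mass matrices are $A+B$ and $A-B$ respectively.

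\subsubsection*{I. Example with a Supersymmetric Vacuum}

We consider the following deformation of the reversed Wess-Zumino example:
\begin{align}
W=\frac{M}{\sqrt{672}}\Big[&(t-1)^2(t+8+2\sqrt6\,\phi)+2(t-13)\phi^2-\frac{2(11t+210)}{3\sqrt6\,t}\phi^3\nonumber\\
&+6\sqrt2\,t(t-1)X+\frac12(t^3+8t^2-41t+8)X^2\nonumber\\
&-\frac{t^5+t^4+41t^3+253t^2-64t-64}{18\sqrt2\,t}X^3\Big],
\label{WI}
\end{align}
which is holomorphic on the whole field space. We shall show that {\it (\ref{WI}) is an exact avatar of (\ref{Staro}), with a supersymmetric Minkowski vacuum at $x=0$ and $m_\perp^2>H^2$ for all $x\ge0$.}

The overall scale is irrelevant for this, so we set $M^2=672$. On $\Gamma$ we find, using (\ref{transport}),
\begin{align}
w&=\frac{(t-1)^2(t+8)}{t^{3/2}},& F_1&=\frac{\sqrt3(t-1)(t^2+3t+8)}{t^{3/2}},\nonumber\\
F_2&=\frac{2\sqrt6(t-1)^2}{t},& F_3&=\frac{6\sqrt2(t-1)}{t^{1/2}},\nonumber\\
Z_{11}&=\frac{2(t+1)(t^2-3t+8)}{t^{3/2}},& Z_{12}&=\frac{4\sqrt2(t^2-1)}{t},\nonumber\\
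Z_{22}&=\frac{4(t-13)}{t^{1/2}},& Z_{13}&=\frac{2\sqrt6(t+1)}{t^{1/2}},\nonumber\\
Z_{33}&=\frac{t^3+8t^2-41t+8}{t^{3/2}},& Z_{23}&=0 .
\end{align}
The three contributions $F_1^2-3w^2$, $F_2^2$ and $F_3^2$ to the potential sum to
\begin{equation}
V=\frac{24(t-1)^2}{t^2}\left[(20-t-t^2)+(t-1)^2+3t\right]=504\,\frac{(t-1)^2}{t^2},
\end{equation}
which is (\ref{Staro}). One also has $Z_{aa}F_a=2wF_a-F_1Z_{1a}$ for $a=2,3$ (no sum), so all the conditions (\ref{class}) hold. At $t=1$, both $w$ and $F$ vanish, so the vacuum is supersymmetric.

Turning to the masses, we have $H^2=168(t-1)^2/t^2$ and $V''=672(2-t)/t^2$. With $s\equiv t^2-10t+1$, equations (\ref{A}) and (\ref{B}) give
\begin{align}
A_{11}&=\frac{48(t^3+5t^2-13t+21)}{t^2},\qquad A_{12}=-\frac{192\sqrt2(t-1)}{t^{1/2}},\nonumber\\
A_{22}&=\frac{24(7t^3-16t^2+91t+14)}{t^2},\qquad A_{13}=\frac{8\sqrt6(t-1)(t-8)}{t},\nonumber\\
A_{33}&=\frac{2(t^6+14t^5-102t^4+90t^3+465t^2-196t+64)}{t^3},\nonumber\\
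A_{23}&=-\frac{8\sqrt3(t-1)s}{t^{3/2}},\qquad B_{22}=\frac{336(t-1)(5-3t)}{t^2},\qquad B_{23}=B_{33}=0,
\end{align}
and $B_{i1}$ follows from (\ref{B1}). We subtract $H^2$ from the two mass matrices, and multiply them on both sides by ${\rm diag}(t/\sqrt{24},\,t/\sqrt{24},\,t^{3/2}/\sqrt2)$. Omitting the inflaton itself, we obtain
\begin{equation}
P_+=\begin{pmatrix}p_+&p_{23}\\p_{23}&p_{33}\end{pmatrix},\qquad
P_-=\begin{pmatrix}p_{11}&p_{12}&p_{13}\\p_{12}&p_-&p_{23}\\p_{13}&p_{23}&p_{33}\end{pmatrix},
\end{equation}
where
\begin{align}
p_{11}&=4t^3+13t^2-10t+21,\qquad p_{12}=-16\sqrt2\,t^{3/2}(t-1),\nonumber\\
p_+&=7t^3-65t^2+217t-63,\qquad p_{13}=4\sqrt2\,t^{3/2}(t-1)(t-8),\nonumber\\
p_-&=7t^3+19t^2-7t+77,\qquad p_{23}=-2t(t-1)s,\nonumber\\
p_{33}&=t^6+14t^5-102t^4+6t^3+633t^2-280t+64 .
\end{align}
It suffices to show that the leading principal minors of $P_\pm$ are positive for $t\ge1$. Clearly $p_{11}>0$. The next minor of $P_-$ is
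\begin{align}
\Delta\equiv p_{11}p_--p_{12}^2={}&t^4\,[28t^2-345t+1063]+t^2\,[110t^2-338t+300]\nonumber\\
&+[1170t^2-917t+1617].
\label{Delta}
\end{align}
Every quadratic in square brackets in (\ref{Delta}) and (\ref{id1})--(\ref{id3}) has negative discriminant, and so is positive. Thus $\Delta>0$. The two determinants are
\begin{equation}
\det P_+=p_{33}\,p_+-4t^2(t-1)^2s^2,\qquad \det P_-=p_{33}\,\Delta-4t^2(t-1)^2E,
\label{dets}
\end{equation}
where
\begin{align}
E&=p_{11}s^2+8t(t-8)^2p_--128t^2(t-1)(t-8)s\\
&=4t^7-139t^6+1826t^5-10109t^4+20936t^3-12109t^2+38994t+21 .\nonumber
\end{align}
We set $q=t^2-7t+16>0$, $y=t-4$ and $z=t-2$. Expansion verifies the identities
\begin{align}
p_{33}-10t(t-1)^2q={}&(t^3+2t^2-24t+8)^2+8t(t-1)(2t-7)^2\nonumber\\
&+t\,[32t^2-201t+336],\label{id1}\\[1mm]
5qp_+-2ts^2={}&(t-1)y^2(33y^2+516)+31y^4+[214y^2-69y+28],\label{id2}\\[1mm]
5q\Delta-2tE={}&z^4(11z^2-14z-131)^2+(100z^2+135z-150)^2\nonumber\\
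&+z^6\,[11z^2-7z+10]+z^4\,[10z^2-191z+2600]\nonumber\\
&+z^2\,[77z^2+151z+137]+[8000z^2+11211z+10410].\label{id3}
\end{align}
All three right-hand sides are positive for $t\ge1$, and (\ref{id2}) shows in particular that $p_+>0$. Inserting (\ref{id1}) in (\ref{dets}) gives
\begin{align}
\det P_+&>2t(t-1)^2(5qp_+-2ts^2)\ge0,\nonumber\\
\det P_-&>2t(t-1)^2(5q\Delta-2tE)\ge0,
\end{align}
which establishes $m_\perp^2>H^2$ on the whole half-line.

In the vacuum, the complex fields $T$ and $S$ both have mass $M$, and $\phi$ has mass $\sqrt{24/7}\,M$. At large $t$ the masses squared of $\im T$, $\phi$ and $S$ behave as $\frac47tH^2$, $tH^2$ and $\frac1{84}t^3H^2$ respectively. CMB scales leave the horizon at $t\approx80$, where the lightest of these fields has a mass of about $7H$. The tree-level predictions for $n_s$ and $r$ are therefore those of the Starobinsky model.

Further matter fields that appear inside the first logarithm of (\ref{KW}), but not in $W$, are stabilized automatically: (\ref{A}) gives them a mass squared $(2V+F_3^2)/3\ge2H^2$. Also, the SU(2,1) isometry used in~\cite{Avatars} to exchange the modulus and the matter field converts (\ref{WI}) into a model with the same spectrum in which $\phi$ is the inflaton and $T=S=1/2$ exactly.

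\subsubsection*{II. Example with a Constant Gravitino Mass}

In (\ref{WI}) the gravitino mass grows as $t^{3/2}$. It does so also in the Wess-Zumino avatar, where this growth is known to enhance radiative corrections~\cite{loops}. If supersymmetry may be broken at a high scale in the vacuum, the growth can be avoided. We take
\begin{align}
W={}&m\left[t^{3/2}\Big(1+\frac{\sqrt3}2X+X^2+\frac{2X^3}{3\sqrt3}\Big)+\frac32t\phi+t^{1/2}\phi^2+\frac29\phi^3\right]\nonumber\\
&+\frac12h(t)\left(t\phi-\sqrt3\,t^{3/2}X\right),
\end{align}
where $h$ is holomorphic, and real for real $t$. Then $w=m$, $F_1=0$, $F_2=(3m+h)/2$, $F_3=\sqrt3(m-h)/2$ and $Z_{ab}=2m\delta_{ab}$. The conditions (\ref{class}) hold with
\begin{equation}
V=h^2
\end{equation}
for every $m$. The choice $h=\frac{\sqrt3}2M(1-1/t)$ gives (\ref{Staro}), and other choices give deformations with different $n_s$ and $r$.

For $h=0$ one has $Z_{11}=-m$, and (\ref{A}) and (\ref{B}) give $A_{11}=\frac54m^2$, $A_{1a}=B_{ab}=0$ and $A_{ab}=\frac72m^2\delta_{ab}-F_aF_b$. Suppose that $h$ and its first two $x$-derivatives are bounded by a multiple of $M$ for $x\ge0$, as they are in the Starobinsky case. For $m\ge M$ they then change the mass matrix by ${\cal O}(mM)$, uniformly in $x$, and the five normal masses squared are
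\begin{equation}
\left(\frac12,\;\frac12,\;\frac52,\;\frac72,\;\frac72\right)m^2+{\cal O}(mM).
\end{equation}
For sufficiently large $m/M$ they are all far above $H^2$, and nearly constant, on the whole half-line.

\section{Conclusions}

We have described all the superpotentials that realize a given inflaton potential on a geodesic, and shown that the curvature condition $R<2/3$, known to be necessary on a plateau, is sufficient for one of them to be stable. For products of no-scale cosets, stable Starobinsky inflation is possible precisely when $\sum_pn_p>3$. The SU(2,1)/SU(2)$\times$U(1) model lies on the boundary, which is why its avatars need K\"ahler corrections. Once the dilaton is included, they are no longer needed. The superpotential (\ref{WI}) gives the exact Starobinsky potential and a supersymmetric vacuum, and stabilizes every other scalar, including the dilaton.

These results are classical, and concern local stability about the trajectory. We have not studied loop corrections or tunnelling to other regions of field space. The superpotentials are tuned, as are those of the earlier avatars, and we have not derived them from a compactification. Such a derivation will have to supply a non-vanishing superpotential during inflation: for (\ref{KW}), equation (\ref{sumrule}) with $R\ge1/2$ shows that a stable plateau requires $m_{3/2}^2\ge3H^2$, up to slow-roll corrections.

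\end{document}
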